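\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ball}{[B(\cH)^n]_1}
\newcommand{\Autb}{Aut(B(\cH)^n_1)}

\begin{document}

\title[Free holomorphic automorphisms via Parseval's identity]
{Free holomorphic automorphisms of the unit ball of $B(\cH)^n$ via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Popescu's theorem on the noncommutative ball
$$
\ball:=\left\{(X_1,\ldots,X_n)\in B(\cH)^n:\ \|X_1X_1^*+\cdots+X_nX_n^*\|<1\right\},
\qquad 1\le n\le\infty .
$$
The theorem says that every free holomorphic automorphism of this ball is a Moebius involution followed by a unitary change of variables, and that $\Autb\simeq Aut(\BB_n)$.

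We evaluate a self-map of the ball at the scaled creation operators and apply the result to the vacuum vector. This one evaluation shows both that free holomorphic maps can be composed and that automorphisms fixing the origin are linear. Cartan's uniqueness theorem is not used, in either its classical or its free form, and neither are dilations or characteristic functions.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Free holomorphic self-maps of $\ball$ and the vacuum vector
\item[2.] Moebius involutions and the group $\Autb$
\end{enumerate}
\quad References
}

\section*{Introduction}

Popescu's theory of free holomorphic functions \cite{Po-hol} replaces the unit disc by a ball of tuples of operators. Fix a separable infinite dimensional Hilbert space $\cH$ and $n\in\{1,2,\ldots,\infty\}$, with the convention $\CC^\infty=\ell^2$. We regard a tuple $X=[X_1,\ldots,X_n]$ as a row operator from the direct sum $\cH^{(n)}$ to $\cH$. The ball $\ball$ is given by $\|X\|<1$, and its closure $\ball^-$ by $\|X\|\le1$. A scalar matrix $[a_{ij}]$ is identified with $[a_{ij}I_\cH]$, which has the same norm. In this way the open unit ball $\BB_n$ of $\CC^n$, written as a set of rows, is contained in $\ball$.

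Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$, including the empty word $g_0$. For $\alpha=g_{i_1}\cdots g_{i_k}$ put $|\alpha|:=k$ and $X_\alpha:=X_{i_1}\cdots X_{i_k}$, and put $X_{g_0}:=I$. A map $F=[F_1,\ldots,F_n]:\ball\to\ball$ is {\it free holomorphic} if each entry is the sum of a norm convergent series
$$
F_j(X)=\sum_{k=0}^\infty\sum_{|\alpha|=k}a_\alpha^{(j)}X_\alpha,\qquad X\in\ball,
$$
with scalar coefficients. We write $\Autb$ for the set of free holomorphic bijections of $\ball$ whose inverses are free holomorphic. The basic examples are
$$
\Phi_U(X):=XU\qquad\text{and}\qquad
\Psi_\lambda(X):=\lambda-\Delta_\lambda(I-X\lambda^*)^{-1}X\Delta_{\lambda^*},
$$
where $U$ is a unitary operator on $\CC^n$, $\lambda\in\BB_n$, $\Delta_\lambda:=(1-\lambda\lambda^*)^{1/2}$ and $\Delta_{\lambda^*}:=(I-\lambda^*\lambda)^{1/2}$.

The main theorem of \cite{Po-aut} (Theorems 2.5 and 2.8 there) states that each $\Psi\in\Autb$ factors as
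$$
\Psi=\Phi_U\circ\Psi_\lambda,\qquad \lambda=\Psi^{-1}(0),
$$
with a unique $U$. It also gives a formula for $I-\Psi(X)\Psi(Y)^*$ on the closed ball, and shows that the noncommutative Poisson transform identifies $\Autb$ with the group $Aut(\BB_n)$ of biholomorphic maps of $\BB_n$. We prove all of these statements, for finite and infinite $n$ at once. The applications made in Sections 3--5 of \cite{Po-aut} are not our subject.

The original proof begins with a composition theorem, which relies on the noncommutative von Neumann inequality and on Poisson transforms. It then obtains a free Cartan uniqueness theorem by iteration, deduces linearity by a rotation argument, and handles $\Psi_\lambda$ through characteristic functions. Other proofs are known for tuples of matrices. Helton, Klep, McCullough and Slinglend \cite{HKMS} classify boundary preserving maps between matrix balls, using complete isometries and Fock space models. Salomon, Shalit and Shamovich \cite[Proposition 6.5]{SSS} start from the automorphism group of each matrix level as a bounded symmetric domain. The shortest arguments we know are those of Helton, Klep and McCullough \cite[Section 4]{HKM} and of McCarthy and Timoney \cite[Theorems 7 and 13]{MT}. They cover more general domains, in finitely many variables, and they apply Cartan's classical theorems \cite{Ca} at every matrix level and then match the levels.

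In Section 1, we replace the composition theorem and both Cartan theorems by a single computation. If a self-map of the ball preserves intertwining operators, then its values at the scaled creation operators, applied to the vacuum vector, determine it everywhere. Its Taylor coefficients are read off from the coordinates of these vectors, so Parseval's identity bounds the sum of their squares. When the linear term is unitary, it uses up the whole bound and every other term vanishes.

In Section 2, we obtain the properties of $\Psi_\lambda$ from the square of one block matrix, and the theorem follows. No result from the references is used in either section.

The ingredients have precedents, and our contribution is the observation that together they suffice. Describing noncommutative functions by intertwining goes back to Taylor \cite{Ta}; see \cite{KVV}, and \cite{AM} for operator domains. Muhly and Solel \cite{MS} recover power series from this property by intertwining with the Fock representation. The equivalence in Theorem \ref{vacuum} is a simple case of their idea, and our intertwiner is a relative of the Poisson kernel of \cite{Po-poisson}. The coefficient inequality \eqref{parseval} is known; see the proof of \cite[Theorem 1.1]{Po-II}. A form of it occurs in the proof of \cite[Theorem 5.4]{Po-aut}, where it removes the constant term and Cartan's theorem removes the others. We also recall a test at the vacuum, used to exclude higher order terms, from the work of Davidson and Pitts \cite{DP} on contractive automorphisms of the noncommutative analytic Toeplitz algebra. Finally, the treatment of fractional linear maps by block matrices is classical; see \cite{Ha}, and \cite{Vo} for the action of $U(n,1)$ on the creation operators.

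\section{Free holomorphic self-maps of $\ball$ and the vacuum vector}

This section contains the computation on which everything rests, followed by the description of the automorphisms that fix the origin.

Choose an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$ of $\cH$, so that $\cH$ becomes the full Fock space with vacuum vector $e_{g_0}$. The left creation operators $S_ie_\alpha:=e_{g_i\alpha}$ are isometries with orthogonal ranges. Hence $S:=[S_1,\ldots,S_n]$ has norm one, and $rS\in\ball$ for $0<r<1$.

For $X\in\ball$, let $X^{[k]}$ be the row $[X_\alpha:\ |\alpha|=k]$. Induction on $k$ gives $\sum_{|\alpha|=k}X_\alpha X_\alpha^*\le\|X\|^{2k}I$, that is,
\begin{equation}\label{power}
\|X^{[k]}\|\le\|X\|^k .
\end{equation}
We say that $F:\ball\to\ball$ {\it preserves intertwiners} if, for all $X,Y\in\ball$ and $T\in B(\cH)$,
$$
TX_i=Y_iT\ \text{ for all } i\qquad\Longrightarrow\qquad TF_j(X)=F_j(Y)T\ \text{ for all } j .
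$$

\begin{theorem}\label{vacuum}
A map $F:\ball\to\ball$ is free holomorphic if and only if it preserves intertwiners. In this case $F(X)=\sum_{k\ge0}X^{[k]}A_k$ in norm, where the coefficient matrices $A_k:=[a_\alpha^{(j)}]_{|\alpha|=k,\,j}$ satisfy
\begin{equation}\label{parseval}
\sum_{k=0}^\infty\|A_kv\|^2\le\|v\|^2,\qquad v\in\CC^n .
\end{equation}
\end{theorem}

\begin{proof}
Monomials preserve intertwiners, and therefore so do convergent power series. Conversely, suppose that $F$ preserves intertwiners. For $0<r<1$, define scalars $a_\alpha^{(j)}(r)$ by
\begin{equation}\label{coeff}
F_j(rS)e_{g_0}=\sum_{\alpha\in\FF_n^+}r^{|\alpha|}a_\alpha^{(j)}(r)\,e_\alpha .
\end{equation}
Given $\|X\|<r$ and $h\in\cH$, set
$$
Te_\alpha:=r^{-|\alpha|}X_\alpha h .
$$
By \eqref{power}, $T$ has norm at most $(\|X\|/r)^k\|h\|$ on the span of $\{e_\alpha:|\alpha|=k\}$. These bounds are summable, so $T\in B(\cH)$. Since $T(rS_i)=X_iT$ and $Te_{g_0}=h$, we get
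\begin{equation}\label{series}
F_j(X)h=TF_j(rS)e_{g_0}=\sum_{k=0}^\infty\sum_{|\alpha|=k}a_\alpha^{(j)}(r)X_\alpha h .
\end{equation}
Taking $X=tS$ and $h=e_{g_0}$, with $0<t<r$, shows that $a_\alpha^{(j)}(t)=a_\alpha^{(j)}(r)$. Thus the coefficients do not depend on $r$, and \eqref{series} holds for every $X\in\ball$.

Let $v\in\CC^n$ have finite support. The contraction $F(rS)$ sends the vector $(v_je_{g_0})_j\in\cH^{(n)}$, of norm $\|v\|$, to $\sum_jv_jF_j(rS)e_{g_0}$. By \eqref{coeff} and Parseval's identity,
$$
\sum_{k=0}^\infty r^{2k}\|A_kv\|^2\le\|v\|^2 .
$$
Letting $r\to1$ gives \eqref{parseval}, which extends by continuity to all $v$. In particular $\|A_k\|\le1$, so $\|X^{[k]}A_k\|\le\|X\|^k$. Hence $\sum_kX^{[k]}A_k$ converges in norm, and its sum is $F(X)$ by \eqref{series}.
\end{proof}

The property of preserving intertwiners passes to compositions, which gives the following.

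\begin{corollary}\label{compo}
A composition of free holomorphic self-maps of $\ball$ is free holomorphic. In particular, $\Autb$ is a group.
\end{corollary}

\begin{theorem}\label{linear}
The elements of $\Autb$ that fix $0$ are exactly the maps $\Phi_U$, with $U$ unitary on $\CC^n$.
\end{theorem}

\begin{proof}
Each $\Phi_U$ is an automorphism, with inverse $\Phi_{U^*}$. Conversely, let $F\in\Autb$ fix $0$. Write $F(X)=\sum_{k\ge1}X^{[k]}A_k$ and $F^{-1}(X)=\sum_{k\ge1}X^{[k]}B_k$. By \eqref{parseval}, all $A_k$ and $B_k$ are contractions, so
$$
X=F^{-1}(F(X))=XA_1B_1+O(\|X\|^2)\qquad\text{as } X\to0 .
$$
Thus $A_1B_1=I$, and likewise $B_1A_1=I$. A contraction with a contractive inverse is unitary. Therefore $\|A_1v\|=\|v\|$ for all $v$, and \eqref{parseval} forces $A_k=0$ for $k\ne1$.
\end{proof}

We remark that the last step applies to any free holomorphic self-map for which $A_1$ is an isometry. So the free Cartan uniqueness theorem and the equality case of the Schwarz lemma, \cite[Theorems 1.3 and 5.4]{Po-aut}, are also immediate from \eqref{parseval}.

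\section{Moebius involutions and the group $\Autb$}

We now check that $\Psi_\lambda$ is an involution of the ball. This reduces an arbitrary automorphism to one that fixes the origin.

\begin{proposition}\label{moebius}
Let $\lambda\in\BB_n$. Then $\Psi_\lambda$ is a norm continuous involution of $\ball^-$ which exchanges $0$ and $\lambda$ and restricts to an element of $\Autb$. For $X,Y\in\ball^-$,
\begin{equation}\label{kernel}
I-\Psi_\lambda(X)\Psi_\lambda(Y)^*=\Delta_\lambda(I-X\lambda^*)^{-1}(I-XY^*)(I-\lambda Y^*)^{-1}\Delta_\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Put $s:=\Delta_\lambda>0$. The series $\Psi_\lambda(X)=\lambda-s\sum_{k\ge0}(X\lambda^*)^kX\Delta_{\lambda^*}$ converges uniformly on $\ball^-$. So $\Psi_\lambda$ is a free power series, it is continuous on $\ball^-$, and $\Psi_\lambda(0)=\lambda$.

The operator $E:=\lambda^*\lambda+s\Delta_{\lambda^*}$ acts as $1$ on $\CC\lambda^*$ and as $s$ on the orthogonal complement. Hence $E=E^*$, $E\lambda^*=\lambda^*$ and $E^2=\lambda^*\lambda+s^2I$. On $\CC\oplus\CC^n$, set
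$$
M:=\begin{bmatrix}1&\lambda\\-\lambda^*&-E\end{bmatrix},\qquad
J:=\begin{bmatrix}1&0\\0&-I\end{bmatrix}.
$$
Then $M^2=s^2I$ and $MJ$ is selfadjoint, so $MJM^*=M^2J=s^2J$. By the definition of $\Psi_\lambda$,
\begin{equation}\label{graph}
[\,I,\ X\,]\,M=[\,I-X\lambda^*,\ \lambda-XE\,]=(I-X\lambda^*)\,[\,I,\ \Psi_\lambda(X)\,].
\end{equation}
Multiplying $MJM^*=s^2J$ by $[I,\,X]$ on the left and by $[I,\,Y]^*$ on the right, we obtain
$$
(I-X\lambda^*)\bigl(I-\Psi_\lambda(X)\Psi_\lambda(Y)^*\bigr)(I-\lambda Y^*)=s^2(I-XY^*),
$$
which is \eqref{kernel}. The case $Y=X$ shows that $I-\Psi_\lambda(X)\Psi_\lambda(X)^*$ is positive, and that it is invertible whenever $I-XX^*$ is. Thus $\Psi_\lambda$ maps each of $\ball^-$ and $\ball$ into itself. Using \eqref{graph} twice, we find
$$
s^2[\,I,\ X\,]=[\,I,\ X\,]M^2=C\,[\,I,\ \Psi_\lambda(\Psi_\lambda(X))\,],
\qquad C:=(I-X\lambda^*)(I-\Psi_\lambda(X)\lambda^*).
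$$
The first entries give $C=s^2I$, and then the second entries give $\Psi_\lambda(\Psi_\lambda(X))=X$.
\end{proof}

\begin{theorem}\label{main}
Let $\Psi\in\Autb$. Then $\lambda:=\Psi^{-1}(0)$ belongs to $\BB_n$, and
$$
\Psi=\Phi_U\circ\Psi_\lambda
$$
for exactly one unitary operator $U$ on $\CC^n$. Moreover, $\Psi$ extends to a homeomorphism of $\ball^-$, and
$$
I-\Psi(X)\Psi(Y)^*=\Delta_\lambda(I-X\lambda^*)^{-1}(I-XY^*)(I-\lambda Y^*)^{-1}\Delta_\lambda,
\qquad X,Y\in\ball^- .
$$
Conversely, every map of the form $\Phi_U\circ\Psi_\lambda$ belongs to $\Autb$.
\end{theorem}

\begin{proof}
The point $\lambda$ is the constant term of $\Psi^{-1}$, so it is a scalar row. By Corollary \ref{compo} and Proposition \ref{moebius}, $\Psi\circ\Psi_\lambda$ is an automorphism fixing $0$. By Theorem \ref{linear} it equals $\Phi_U$, and this determines $U$. Since $\Psi_\lambda$ is an involution, $\Psi=\Phi_U\circ\Psi_\lambda$. The remaining assertions follow from Proposition \ref{moebius}, Corollary \ref{compo} and $UU^*=I$.
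\end{proof}

In particular, the boundary function $\hat\Psi:=\lim_{r\to1}\Psi(rS)=\Psi(S)$ exists as a norm limit. For $z\in\BB_n$, the noncommutative Poisson transform at $z$ is the vector state
$$
P_z[f]:=\langle fu_z,u_z\rangle,\qquad
u_z:=(1-\|z\|^2)^{1/2}\sum_{\alpha\in\FF_n^+}\bar z_\alpha e_\alpha ,
$$
and $P_z\otimes\mathrm{id}$ denotes its entrywise action on rows.

\begin{theorem}\label{iso}
For $\Psi\in\Autb$ and $z\in\BB_n$, we have $(P_z\otimes\mathrm{id})[\hat\Psi]=\Psi(z)$. The map
$$
\Gamma:\Autb\to Aut(\BB_n),\qquad [\Gamma(\Psi)](z):=(P_z\otimes\mathrm{id})[\hat\Psi],
$$
is an isomorphism of groups.
\end{theorem}

\begin{proof}
Since $S_i^*u_z=\bar z_iu_z$, we have $P_z[S_\alpha]=z_\alpha$, and so $P_z[\Psi_j(rS)]=\Psi_j(rz)$. Letting $r\to1$ proves the first assertion. Thus $\Gamma$ is restriction to $\BB_n$. By Theorem \ref{main}, each restriction is a holomorphic self-map of $\BB_n$, so $\Gamma$ is a homomorphism into $Aut(\BB_n)$. If $\Gamma(\Psi)=\mathrm{id}$, then $\Psi(0)=0$. Hence $\Psi=\Phi_U$, and necessarily $U=I$.

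Surjectivity amounts to the classical description of $Aut(\BB_n)$ \cite[Theorem 2.2.5]{Ru}, which Parseval's identity also gives, for every $n\le\infty$. Let $\varphi\in Aut(\BB_n)$ and $\lambda:=\varphi^{-1}(0)$, so that $f:=\varphi\circ\Gamma(\Psi_\lambda)$ fixes $0$. For a unit vector $z$, expand $f(\zeta z)=\sum_{k\ge1}\zeta^kc_k$ on the disc $|\zeta|<1$; here $c_1=f'(0)z$. Averaging $\|f(\zeta z)\|^2\le1$ over $|\zeta|=r$ and letting $r\to1$ gives $\sum_k\|c_k\|^2\le1$. So $f'(0)$ is a contraction, and the same holds for its inverse $(f^{-1})'(0)$. Therefore $f'(0)$ is unitary, $\|c_1\|=1$, and $c_k=0$ for $k\ge2$. This means that $f=\Gamma(\Phi_U)$ for a unitary $U$, and hence $\varphi=\Gamma(\Phi_U\circ\Psi_\lambda)$.
\end{proof}

\end{document}
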